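# Link density and percolation in online trained Echo State Networks predicting chaotic dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echo State Networks (ESNs) predict time series with a fixed random reservoir and a trained linear readout. Recent simulations with online training found the smallest errors for Erdős–Rényi reservoirs near and just above bond percolation, and left the generality of this finding open. We analyze that algorithm rigorously. For $N$ nodes linked with probability $p$, the test error, averaged over training lengths, tends to zero on every bounded orbit of every polynomial map if and only if $Np$ stays bounded away from zero and infinity. No giant cluster, echo state property or genericity assumption is needed. We give finite-size error bounds and prove the same convergence for Watts & Strogatz and Barabási–Albert reservoirs. We then study the best density for an impulse train of period $P$. In the limit of strong weights it lies at or immediately above percolation, within a relative distance of order $\sqrt{\log P/P}$. For weights in $(-s,s)$, however, the error decreases strictly up to mean degree $3/s^2$. Optimality at percolation therefore holds in one regime and fails in another.

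## I. Introduction

Echo State Networks [1] and Liquid State Machines [2] pass a signal through a fixed recurrent reservoir and learn only the output weights. With the Widrow–Hoff least mean squares (LMS) rule [3], these weights are learned online, one data point at a time. Since the reservoir is never trained, its connectivity is one of the main design choices.

Provata, Syroukis and Hizanidis [4] studied this choice numerically on Lorenz, Rössler and FitzHugh–Nagumo data. Their Erdős–Rényi (ER) reservoirs performed best near and immediately above the percolation threshold $p_c=1/(N-1)$, which they attributed to information spreading through a spanning cluster. They asked whether this holds for all parameter values, and left scale-free reservoirs for future work. Other simulations found good forecasts on several topologies [5], without recurrence [6], and even without links [7].

The rigorous theory known to us does not decide these questions. ESNs are universal approximators when the internal weights may depend on the target [8]. The results for random reservoirs by Hart, Hook and Dawes [9], Gonon, Grigoryeva and Ortega [10], and Li and Yang [11] use specially structured matrices, and readouts that are shown to exist or are fitted offline. Kernel limits [12] and mean-field theory on sparse directed graphs [13] describe the states of large networks, but do not say at which densities online learning succeeds.

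In the present study we treat the algorithm of Ref. [4] itself, with independent unscaled weights, no node biases and LMS training. We determine exactly the densities at which it predicts all polynomial dynamical systems. For a solvable task we prove the percolation optimum for strong weights and disprove it for weak ones, which answers the question of Ref. [4] in the negative.

Several tools are borrowed. These are the worst-case analysis of LMS [14], the sampling of random features [15], the extraction of polynomials by differentiating with respect to weights [16], and Sontag's use of the Hilbert basis theorem for observability [17]. Chains of nodes serve as delay lines in Ref. [9]. Following the overlap of two trajectories goes back to Derrida and Pomeau [18], and underlies the idea of computing at the edge of chaos [19].

The study is organized as follows. Section II defines the network, the connectivities and the data. Section III states and discusses the results, and Sec. IV lists open problems. The proofs are given in Appendices A–C.

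## II. The Echo State Network and the Data Sets

### A. The network and its online training

The reservoir starts from $x_i(0)=0$ and is driven by a scalar signal with $|u_n|\le U$:
$$x_i(n+1)=\beta x_i(n)+\alpha\tanh\Big(a_iu_n+\sum_jw_{ij}x_j(n)\Big),\qquad \beta=1-\alpha. \tag{1}$$
Here $0<\alpha\le1$, and the input weights $a_i$ are independent and uniform on $(-1,1)$. The augmented state is $z_n=(x_1(n+1),\dots,x_N(n+1),1)$. The output weights start from $v_0=0$ and follow
$$e_n=u_{n+1}-v_n\cdot z_n,\qquad v_{n+1}=v_n+\frac{\eta}{N}\,e_nz_n,\qquad 0<\eta\le1. \tag{2}$$
We use the standard descent sign, whereas the appendix of Ref. [4] prints the opposite one.

After $k$ training steps the weights are frozen and tested on the next $J$ points. We define
$${\rm MSE}(k)=\frac1J\sum_{j=0}^{J-1}(u_{k+j+1}-v_k\cdot z_{k+j})^2,\qquad \mathcal E(N,K)=\frac1K\sum_{k=1}^K{\rm MSE}(k). \tag{3}$$
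The normalized error (NRMSE) is $\sqrt{\rm MSE}$ divided by the root mean square of the test data. If that divisor stays away from zero, $\mathcal E\to0$ means that the NRMSE is small for all but a vanishing fraction of training lengths.

Equation (2) gives
$$v_k\cdot z_n=\eta\sum_{l<k}e_l\,\Gamma_{ln},\qquad \Gamma_{ln}=z_l\cdot z_n/N. \tag{4}$$
All errors are therefore polynomial in the overlaps $\Gamma_{ln}$ and, for given overlaps, linear in the targets.

### B. The reservoir connectivity

Each directed link carries an independent weight, uniform on $(-s,s)$. Reference [4] uses $s=1$, $\alpha=0.9$, $\eta=1$ or $1/3$, and $J=400$. We consider three ensembles.

1. **Erdős–Rényi.** Each ordered pair of distinct nodes is linked independently with probability $p$. The mean degree is $c=(N-1)p=p/p_c$.
2. **Watts & Strogatz (WS).** Each node of a ring is linked to $R\ge1$ neighbors on either side, and links are rewired independently with probability $p_{\rm WS}$.
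3. **Barabási–Albert (BA).** Each new node brings a fixed number of edges, attached with probability proportional to degree.

An undirected edge counts as two directed links. Brackets $\langle\cdot\rangle$ denote averages over graphs and weights, and $C$ denotes constants that may change from line to line.

### C. Data: polynomial dynamical systems

A *polynomial signal* is a sequence $u_n=\phi(\sigma_n)$, where $\sigma_{n+1}=F(\sigma_n)$ is a bounded orbit in $\mathbb R^d$ and both $F$ and $\phi$ are polynomial. An explicit Runge–Kutta step for a polynomial vector field is a polynomial map. The three data sets of Ref. [4] thus belong to this class, provided the computed orbits stay bounded.

For fixed $\alpha,\eta,s,J$, we call an ensemble *consistent* if, for every polynomial signal, $\langle\mathcal E(N,K)\rangle\to0$ as $\min(N,K)\to\infty$.

### D. Data: the impulse train

The impulse train of period $P\ge2$ has $u_n=U$ when $P$ divides $n$, and $u_n=0$ otherwise. It is a polynomial signal, generated by a cyclic permutation of coordinates.

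For this signal we take $\alpha=1$. The reservoir is driven without training for $L_0$ periods, trained for $L\ge1$ periods, and tested on one period. We write $\mathcal N$ for the limit in probability of the NRMSE as $N\to\infty$ at fixed $c$.

## III. Results & Predictions

### A. Predictions of the Erdős–Rényi reservoir

**Theorem 1.** *ER reservoirs with $p=p(N)$ are consistent if and only if*
$$0<\liminf_{N\to\infty}Np\le\limsup_{N\to\infty}Np<\infty. \tag{5}$$

The percolation scale $p\propto1/N$ is thus the only admissible one, but every prefactor is allowed. This includes $c<1$, where there is no giant cluster, and arbitrarily large $c$ and $s$, with no stability condition on the reservoir.

When $Np\to0$, almost all nodes are uncoupled. When $Np\to\infty$, the recurrent fields overwhelm the input. For fixed $K$ and $u_0\ne0$, the test predictions then become asymptotically independent of the test data. This agrees with the poor performance of dense reservoirs in Ref. [4].

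The positive part of Theorem 1 has a finite-size form. Let $S$ be the delay on bounded sequences, $(Sg)(n)=g(n-1)$ with $(Sg)(0)=0$, and let
$$H=\alpha S(1-\beta S)^{-1}.$$
This is the leaky filter of one node, and it has norm one for the supremum norm. For an odd polynomial $Q$ in $m$ variables, define the residual sequence
$$R_Q=u-H\big[Q(u,Hu,\dots,H^{m-1}u)\big]. \tag{6}$$

A *chain* is a tuple of distinct nodes $(i_1,\dots,i_m)$ such that $i_m$ has no incoming link and, for $j<m$, the only link into $i_j$ comes from $i_{j+1}$. The expected number of chains is
$$\Lambda_m=\frac{N!}{(N-m)!}\,p^{m-1}(1-p)^{m(N-1)-(m-1)}. \tag{7}$$
At fixed $c$, $\Lambda_m\sim Nc^{m-1}e^{-mc}$.

**Theorem 2.** *Let $N\ge\max(m,3)$, $0<p<1$ and $K\ge J$. For every signal bounded by $U$ and every odd polynomial $Q$ in $m$ variables,*
$$\langle\mathcal E\rangle\le(1+\eta J)^2\Big[\frac{72}{K}\sum_{n=1}^{2K}R_Q(n)^2+C\mu\big(1+\log_+\tfrac1\mu\big)^C\Big],\qquad \mu=\frac{1+N/(\eta K)}{\Lambda_m}, \tag{8}$$
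*where $C$ depends only on $Q,m,U,s$.*

The density enters only through $\Lambda_m$, which for $m\ge2$ is largest at
$$p=(1-1/m)\,p_c.$$
The density that minimizes $\mu$ therefore approaches the percolation threshold as the required memory $m$ grows. This is a statement about the bound, and the actual optimum is discussed in Sec. III B. If $K$ may grow arbitrarily fast with $N$, Eq. (8) requires only $\Lambda_m\to\infty$, which is weaker than Eq. (5).

As an example, let $u_n$ sample with step $dt$ a bounded trajectory with bounded $m$-th derivative. Choose the linear form $Q=\sum_{k<m}(1-H)^ku$. Then
$$R_Q=(1-H)^mu=(1-\beta S)^{-m}(1-S)^mu.$$
The $m$-th difference $(1-S)^mu$ is $O(dt^m)$ for $n\ge m$, and $(1-\beta S)^{-m}$ has norm at most $\alpha^{-m}$ on both $\ell^\infty$ and $\ell^2$. At every fixed $c>0$ we obtain
$$\langle\mathcal E\rangle\le C\Big[dt^{2m}+\frac{(\log M)^C}{M}\Big],\qquad M=\min(N,K)\ge2. \tag{9}$$

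### B. The best link density for the impulse train

**Theorem 3.** *Consider the protocol of Sec. II D, and put $\gamma=cs^2/3$.*

*(a) If $c\le1$ or $\gamma<1$, then $\mathcal N\to(1-\eta q)^L$ as $L_0\to\infty$, where $q\in(0,1)$ is strictly increasing in $c$ on this range. For $\gamma<1$,*
$$q\le \frac{U^2\gamma^{P-1}}{3(1-\gamma^P)}. \tag{10}$$

*(b) The strong-weight limit $\mathcal N_\infty=\lim_{s\to\infty}\mathcal N$ exists. For $c\le1$,*
$$\lim_{L_0\to\infty}\mathcal N_\infty=(1-\eta h_{P-1})^L,\qquad h_0=1,\quad h_{j+1}=1-e^{-ch_j}. \tag{11}$$
*For $c>1$ and every $L_0$, with $\epsilon=1-1/c$ and an absolute constant $C$,*
$$\mathcal N_\infty\ge1-CL\,\epsilon^{-1/2}e^{-\epsilon^2P/C}. \tag{12}$$

Part (b) gives a sharp form of the observation of Ref. [4]. Since $t/(1+t)\le1-e^{-t}\le t$, we have $h_j\le c^j$, and $h_j\ge1/(j+1)$ at $c=1$. Let $P\to\infty$ with $L/P\to\infty$ and $L\le P^k$ for some fixed $k$. The limiting error at $c=1$ then tends to zero. By contrast, for a constant $B=B(k)$, it is at least $1-o(1)$ uniformly outside the window
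$$1-B\,\frac{\log P}{P}\le\frac{p}{p_c}\le1+B\sqrt{\frac{\log P}{P}}. \tag{13}$$
Outside this window the trained network does asymptotically no better than predicting zero. Equation (11) also decreases strictly in $c$, so the best density lies at or immediately above $p_c$.

The mechanism is a competition between two effects. Below the threshold, exponentially few nodes have a path long enough to hold an impulse for a whole period. Above it, echoes of earlier impulses persist and interfere, so the state preceding an impulse decorrelates from one period to the next.

Part (a) shows that this conclusion depends on the weights. For $s=1$ the error keeps falling up to $3p_c$. For small $s$ it keeps falling up to $3p_c/s^2$, which is arbitrarily far from percolation. Equation (10) further shows that as $c\to0$ the training length must grow at least as $c^{-(P-1)}$. This matches the factor $N/\Lambda_P$ in Eq. (8), where $Q=H^{P-1}u$ gives $R_Q(n)=0$ for $n\ge1$.

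### C. Predictions of the Watts & Strogatz and Barabási–Albert reservoirs

**Theorem 4.** *Suppose that for every $m$ there are $C_0,\kappa>0$ such that, with probability tending to one, the reservoir has at most $C_0N$ links and contains at least $\kappa N$ node-disjoint directed paths of $m$ nodes. Then the ensemble is consistent. This holds for WS reservoirs with fixed $R\ge1$ and $0\le p_{\rm WS}<1$, and for BA reservoirs.*

Rewiring and hubs therefore do not affect consistency. The proofs of Theorems 2 and 4 also hold for any fixed ratio of excitatory to inhibitory links, including purely excitatory and purely inhibitory reservoirs.

## IV. Conclusions

Online trained ER reservoirs are consistent on polynomial dynamical systems exactly when the link density is of order $1/N$. Short chains of nodes suffice for this, so the property extends to small-world and scale-free networks. Within this range the best density depends on the weights. For the impulse train it converges to the percolation threshold in the strong-weight limit, and lies far above it for weak weights.

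The constants in our bounds are not meant for numerical use, and we have not located the optimum for the Lorenz data at the sizes simulated in Ref. [4]. It remains open to prove Eq. (12) at fixed finite $s$, to extend Theorem 3 to $\alpha<1$, and to remove the average over training lengths in Eq. (3). Symmetric weights and autonomous multistep prediction are also not covered.

## Appendix A: Detailed derivation of the error bounds

### 1. The training stage

**Lemma 1.** *Let $N\ge2$ and $K\ge J$. For any vector $v$, put $d_n=u_{n+1}-v\cdot z_n$. Then*
$$\mathcal E\le(1+\eta J)^2\Big[\frac{9N|v|^2}{\eta K}+\frac{36}{K}\sum_{n<2K}d_n^2\Big]. \tag{A1}$$
*In particular, $v=0$ gives $\mathcal E\le72(1+\eta J)^2U^2$.*

*Proof.* Let $r=\eta/N$, so that $r|z_n|^2\le3\eta/2\le3/2$. Since $(v_n-v)\cdot z_n=d_n-e_n$,
$$|v_{n+1}-v|^2-|v_n-v|^2\le2re_nd_n-\tfrac r2e_n^2\le4rd_n^2-\tfrac r4e_n^2.$$
Summing over $n<2K$, as in Ref. [14], gives $\sum e_n^2\le4|v|^2/r+16\sum d_n^2$.

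With weights frozen at $v_k$, the error at step $k+j$ is
$$e_{k+j}+r\sum_{l<j}e_{k+l}\,z_{k+l}\cdot z_{k+j}.$$
By Minkowski's inequality, its $\ell^2$ norm over $1\le k\le K$ is at most $\frac32(1+\eta J)(\sum_{n<2K}e_n^2)^{1/2}$. Combining the two bounds gives Eq. (A1). ∎

The lemma uses only $|x_i|\le1$. It therefore suffices to find a good $v$ supported on a few nodes, whatever the remaining nodes do.

### 2. The response of a chain

A chain has parameters $\theta=(a_1,\dots,a_m,w_1,\dots,w_{m-1})$ and states
$$X_m=H\tanh(a_mu),\qquad X_j=H\tanh(a_ju+w_jX_{j+1}).$$
We write $X(n;\theta)=X_1(n)$ for its output.

**Lemma 2.** *For every odd polynomial $Q$ in $m$ variables and $0<\varepsilon\le1$, there is a bounded function $f(\theta)$ with*
$$\sup_n\big|\langle fX(n)\rangle-H[Q(u,\dots,H^{m-1}u)](n)\big|\le\varepsilon,\qquad\langle f^2\rangle\le C\big(1+\log\tfrac1\varepsilon\big)^C,$$
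*where $C=C(Q,m,U,s)$.*

*Proof.* By linearity it suffices to treat a monomial with exponents $k_1,\dots,k_m$ and odd total degree $k$. Put $\varrho=\min\{1/(2U),1/4,s\}$. For complex $|z|\le1$ we have $|\tanh z|\le\tan1<2$. By induction along the chain, $X(n;\theta)$ is holomorphic and bounded by 2 for complex $|\theta|_\infty\le\varrho$, uniformly in $n$.

Write $\tanh z=\sum\tau_lz^l$, where $\tau_l\ne0$ for all odd $l$. We claim that the Taylor coefficient of
$$\prod_{j\le m}a_j^{k_j}\prod_{j<m}w_j^{k_{j+1}+\dots+k_m}$$
in $X$ equals
$$\tau_k\,\frac{k!}{k_1!\cdots k_m!}\;H\Big[\prod_j(H^{j-1}u)^{k_j}\Big]. \tag{A2}$$
Indeed, the coefficient of $a_1^{k_1}w_1^{k-k_1}$ is $\tau_k\binom k{k_1}H[u^{k_1}X_2^{k-k_1}]$. As a function of $a_2,\dots,a_m$, the sequence $X_2$ has no constant term, and its linear part is $\sum_{j\ge2}a_jw_2\cdots w_{j-1}H^{j-1}u$. The part of $X_2^{k-k_1}$ of degree $k-k_1$ in these variables is the corresponding power of the linear part. The multinomial theorem now gives Eq. (A2).

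It remains to extract this coefficient by averaging. Let $I=[0,\varrho/2]$, and use $-I$ for the $w_j$ if all links are inhibitory. Polynomials $g$ of degree at most $D$ satisfy the Nikolskii and Markov inequalities
$$\|g\|_\infty\le(D+1)\|g\|_2,\qquad\|g'\|_\infty\le2D^2\|g\|_\infty/|I|,$$
with normalized measure on $I$. Any fixed Taylor coefficient of $g$ at zero is thus an inner product with a polynomial of norm at most $CD^C$.

Multiply these polynomials over the $2m-1$ variables, restrict to the cube $I^{2m-1}$, and divide by its probability. This gives $f$ with $\langle f^2\rangle\le CD^C$ that extracts the required coefficient from every polynomial of degree at most $D$.

On the cube, Cauchy's estimate for $z\mapsto X(n;z\theta)$, $|z|\le2$, bounds the Taylor remainder after total degree $D$ by $2^{1-D}$. For $D\ge mk$ the extraction error is therefore at most $CD^C2^{-D}$. Divide by the nonzero constant in Eq. (A2) and take $D$ of order $1+\log(1/\varepsilon)$. ∎

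### 3. Predictability of polynomial signals

**Lemma 3.** *For a polynomial signal, $\inf_{m,Q}\limsup_n|R_Q(n)|=0$, the infimum being over odd polynomials.*

*Proof.* For each sign, consider the polynomials $\phi(F^k\sigma)\mp\phi(F^k\sigma')$, $k\ge0$, in the variables $(\sigma,\sigma')$. By the Hilbert basis theorem, the ideals generated by the first $k$ of them stabilize. Hence there is an $l\ge1$ such that, for either sign,
$$\phi(F^k\sigma)=\pm\phi(F^k\sigma')\ \text{ for all }k<l\quad\Longrightarrow\quad\phi(F^l\sigma)=\pm\phi(F^l\sigma').$$

Let $\sigma$ range over the compact closure of the orbit. The assignment
$$\pm\big(\phi(\sigma),\dots,\phi(F^{l-1}\sigma)\big)\mapsto\pm\phi(F^l\sigma)$$
is then well defined and odd. It is continuous, because a continuous surjection between compact metric spaces is a quotient map.

Thus $g(n)=(u_{n+1}-\beta u_n)/\alpha$ is, for $n\ge l-1$, a continuous odd function of $(u,Su,\dots,S^{l-1}u)(n)$. Taking the odd part of a Weierstrass approximation, we can approximate it uniformly by an odd polynomial.

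Next, $\alpha+\beta H=\alpha(1-\beta S)^{-1}$, so
$$S=H(\alpha+\beta H)^{-1}=H\sum_{k\ge0}\beta^k(1-H)^k.$$
The series converges in operator norm, since the spectral radius of $\beta(1-H)$ is at most
$$\max_{|z|\le1}\frac{\beta|1-z|}{|1-\beta z|}=\frac{2\beta}{1+\beta}<1.$$
Each $S^ku$ is therefore a uniform limit of linear forms in $u,Hu,H^2u,\dots$. It follows that $\limsup_n|g-Q(u,\dots,H^{m-1}u)|$ can be made arbitrarily small with $Q$ odd. Finally, $(Hg)(n)=u_n-\beta^nu_0$, and $H$ does not increase the upper limit of the modulus of a sequence. ∎

### 4. Proof of Theorem 2 and of sufficiency in Theorem 1

Take $f$ from Lemma 2. For each chain $\pi=(i_1,\dots,i_m)$, give node $i_1$ the output weight $f(\theta_\pi)/\Lambda_m$, and set all other weights to zero. A chain is determined by $i_1$, so $\langle|v|^2\rangle=\langle f^2\rangle/\Lambda_m$. Moreover,
$$v\cdot z_{n-1}=\frac1{\Lambda_m}\sum_\pi Y_\pi,\qquad Y_\pi=\mathbf 1\{\pi\text{ is a chain}\}\,f(\theta_\pi)X(n;\theta_\pi),$$
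where the sum runs over all tuples of distinct nodes. This quantity has mean $\langle fX(n)\rangle$.

To bound its variance, note that $Y_\pi$ depends only on the input weights and incoming links of the nodes of $\pi$. Disjoint tuples are therefore independent. Tuples that cannot both be chains have covariance $-\langle Y_\pi\rangle^2\le0$.

Two overlapping chains share a segment $(i_{l+1},\dots,i_m)$, with $0\le l<m$, and are otherwise disjoint. Given that $\pi$ is a chain, the expected number of such partners is at most
$$\big[(N-1)p(1-p)^{N-2}\big]^l\le2^{-l}.$$
Using $|X|\le1$ and Cauchy–Schwarz for the weights, the variance is at most $2\langle f^2\rangle/\Lambda_m$. Hence
$$\langle d_{n-1}^2\rangle\le2R_Q(n)^2+2\varepsilon^2+2\langle f^2\rangle/\Lambda_m.$$
Inserting this in Eq. (A1) with $\varepsilon=\min(1,\sqrt\mu)$ proves Eq. (8).

Under Eq. (5), $\Lambda_m/N$ stays bounded below for large $N$, so $\mu\to0$ as $\min(N,K)\to\infty$. Lemma 3 then gives consistency. ∎

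### 5. Proof of Theorem 4

Fix $\varepsilon>0$. Lemmas 2 and 3 provide $m$ and $f$ with $\limsup_n|u_n-\langle fX(n)\rangle|\le\varepsilon$. Since $\mathcal E$ is bounded, we may condition on a graph satisfying the hypothesis. At most $\kappa N/2$ nodes have in-degree above $\Delta=2C_0/\kappa$, so $M\ge\kappa N/2$ of the paths avoid them.

For such a path $\pi$ and $0<t\le s$, let $B_\pi$ be the event that all links entering its nodes, other than the path links, have weights of modulus at most $t$. This event is independent of $\theta_\pi$ and has probability at least $(t/s)^{m\Delta}$. On $B_\pi$, the state of the terminal node differs from $X(n;\theta_\pi)$ by at most
$$t'=t\Delta(1+s+\dots+s^{m-1})$$
at all times, because $H$ and $\tanh$ are 1-Lipschitz and $|x_j|\le1$. Choose $t$ so that $t'^2\langle f^2\rangle\le\varepsilon^2$.

Give the terminal node the output weight $f(\theta_\pi)\mathbf 1_{B_\pi}/(M\,\mathbb P(B_\pi))$. The pairs $(\theta_\pi,B_\pi)$ are independent across paths, and $\langle|v|^2\rangle=O(1/N)$. With $X$ in place of the true states, the readout has mean $\langle fX(n)\rangle$ and variance $O(1/N)$. The replacement changes it by at most $t'\sum_i|v_i|$, whose mean square is at most $\varepsilon^2+O(1/N)$.

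Thus $\langle d_n^2\rangle$ is uniformly bounded, and is at most $5\varepsilon^2+O(1/N)$ for large $n$. Equation (A1) gives $\limsup\langle\mathcal E\rangle\le360(1+\eta J)^2\varepsilon^2$, which proves consistency.

Both the WS and the BA ensemble have $O(N)$ links. For WS, cut the ring into blocks of $m$ consecutive nodes. Each block keeps its nearest-neighbor path independently with probability $(1-p_{\rm WS})^{m-1}$, and the law of large numbers applies.

For BA, divide the last $N/2$ arrivals into $m$ consecutive batches of $\lfloor N/(2m)\rfloor$ nodes. Suppose that the first $j$ batches contain $\kappa N$ disjoint paths of $j$ nodes, which is trivial for $j=1$. While fewer than half of these have been extended, each arrival in the next batch attaches its first edge to the end of an unextended path with conditional probability at least $\kappa/C$. Comparison with a binomial variable yields $\kappa'N$ paths of $j+1$ nodes, for some $\kappa'>0$, with probability tending to one. Induction on $j$ completes the proof. ∎

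## Appendix B: Effects of vanishing and diverging mean degree

If Eq. (5) fails, then $c\to0$ or $c\to\infty$ along a subsequence. In each case we find a polynomial signal that violates consistency.

### 1. Vanishing mean degree

Take the periodic signal $1,0,0,1,0,0,\dots$. All but $o(N)$ nodes have no incoming link, and for them $x_i=\tanh(a_i)\,Hu$. Hence $\Gamma_{ln}\to\langle\tanh^2a\rangle\,b_lb_n$ in probability, where $b_n=(Hu)(n+1)\in[0,1]$. By Eq. (4), the limiting errors satisfy
$$e_n=u_{n+1}-\lambda_nb_n,\qquad|\lambda_{n+1}-\lambda_n|\le|e_n|,$$
for a scalar sequence $\lambda_n$.

If 3 divides $n$, then $b_n\ge\alpha$ and $u_{n+1}=0$, so $|\lambda_n|\le|e_n|/\alpha$. Since $u_{n+3}=1$,
$$1\le|e_{n+2}|+|\lambda_{n+2}|\le(1+1/\alpha)|e_n|+|e_{n+1}|+|e_{n+2}|.$$
Cauchy–Schwarz gives $e_n^2+e_{n+1}^2+e_{n+2}^2\ge\alpha^2/6$. Since ${\rm MSE}(k)\ge e_k^2/J$, we obtain $\liminf_K\lim_N\langle\mathcal E\rangle\ge\alpha^2/(18J)$.

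### 2. Diverging mean degree

Let $u_0\ne0$ and fix a time horizon $T$. Define a network that ignores all later inputs:
$$y(1)=x(1),\qquad y(n+1)=\beta y(n)+\alpha\,{\rm sgn}(Wy(n)),$$
where $W=[w_{ij}]$ and ${\rm sgn}\,0=1$. We show that $|x(n)-y(n)|^2/N\to0$ in probability for $n\le T$.

*Most fields are large.* Given the $a_i$, the vectors $y(n)$ belong to the set of at most $T2^{NT}$ candidates
$$\beta^{n-1}x(1)+\alpha\sum_{k=0}^{n-2}\beta^k\sigma^{(k)},\qquad\sigma^{(k)}\in\{\pm1\}^N,\quad n\le T.$$
The smallest possible modulus of coordinate $i$ is a function of $a_i$ that is positive almost surely. By the law of large numbers, there is a $\kappa>0$ such that, with probability tending to one, all candidates have $|y|^2\ge\kappa N+1$.

For a fixed candidate, the fields $(Wy)_i$ are independent. Each is a sum of independent centered terms bounded by $s$, with total variance at least $\kappa cs^2/3$. The Berry–Esseen theorem gives
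$$\mathbb P\big(|(Wy)_i|\le t\sqrt c\big)\le C(t+c^{-1/2}).$$
For small $t$ and large $c$, the probability that $\varepsilon N$ fields are this small is at most $2^N[C(t+c^{-1/2})]^{\varepsilon N}$. Given $\varepsilon$, choose $t$ so small that this tends to zero even after summing over all candidates.

*Small state differences give small field differences.* Condition on the graph and let $D_j$ be the out-degrees. For $\sigma\in\{\pm1\}^N$ and $\sum_jD_j\delta_j^2\le1$, Hoeffding's inequality gives
$$\mathbb P(\sigma\cdot W\delta>3s\sqrt N)\le e^{-9N/2}.$$
Take a union bound over $\sigma$ and over a $1/2$-net of at most $5^N$ points in this unit ball, omitting coordinates with $D_j=0$. With probability tending to one,
$$\sum_i|(W\delta)_i|\le6s\Big(N\sum_jD_j\delta_j^2\Big)^{1/2}\quad\text{for all }\delta.$$
If $|\delta_j|\le2$ and $|\delta|^2=o(N)$, then
$$\sum_jD_j\delta_j^2\le c|\delta|^2+4\sum_j|D_j-c|=o(Nc)$$
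in probability, because $\langle|D_j-c|\rangle\le\sqrt c$. Thus $\sum_i|(W\delta)_i|=o(N\sqrt c)$.

*Induction.* Suppose $|x(n)-y(n)|^2=o(N)$. At all but $(\varepsilon+o(1))N$ nodes, the argument of $\tanh$ in Eq. (1) has the sign of $(Wy(n))_i$ and modulus at least $t\sqrt c/2$. As $\varepsilon$ is arbitrary, the claim follows at time $n+1$. By Eq. (4), replacing $x$ by $y$ changes $\langle\mathcal E\rangle$ by $o(1)$ at fixed $K$.

Now take $u_0=1$ and $u_n=\cos(2^n\chi)$ for $n\ge1$. This is a polynomial signal, with $F(\sigma_1,\sigma_2)=(2\sigma_1^2-1,0)$, $\phi=\sigma_2+(1-\sigma_2)\sigma_1$, and initial point $(\cos\chi,1)$.

The $y$-network predicts $u_{k+j+1}$ by a linear combination of $u_1,\dots,u_k$ whose coefficients do not depend on $\chi$. By orthogonality of the cosines, its squared error averaged over $\chi\in[0,2\pi]$ is at least $1/2$. If $K\to\infty$ slowly enough with $N$, the $\chi$-average of $\langle\mathcal E\rangle$ is therefore at least $1/2-o(1)$. Consistency would force this average to zero, by bounded convergence. This completes the proof of Theorem 1. ∎

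## Appendix C: Solution for the impulse train

### 1. Reduction to a tree

Up to a fixed time, the state of a node depends only on its incoming neighborhood of fixed depth. The neighborhoods of two random nodes converge in total variation to independent Galton–Watson trees with Poisson($c$) offspring, truncated at that depth. Convergence of means and variances gives
$$\Gamma_{ln}\to\langle\xi(l+1)\xi(n+1)\rangle$$
in probability. Here the root state obeys
$$\xi(n+1)=\tanh\Big(au_n+\sum_iw_i\xi_i(n)\Big),\qquad\xi(0)=0, \tag{C1}$$
and the $\xi_i$ are the states of its children.

The variable $\xi(n+1)$ depends on the input weights only at depths congruent to $n$ modulo $P$, and it is odd in them jointly. Reversing these weights shows that states at different phases are orthogonal. By Eq. (4), all errors at phases with zero target vanish.

Let $E_l$ be the error at the $l$-th nonzero target after the $L_0$ initial periods, divided by $U$. Then
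$$E_l=1-\eta\sum_{k<l}G_{kl}E_k,\qquad G_{kl}=\big\langle\xi((L_0+k)P)\,\xi((L_0+l)P)\big\rangle,\qquad\mathcal N=|E_{L+1}|. \tag{C2}$$

### 2. Proof of Theorem 3(a)

The $w_i$ are centered and independent of the subtrees, so
$$\langle(\xi(n+P+1)-\xi(n+1))^2\rangle\le\gamma\,\langle(\xi(n+P)-\xi(n))^2\rangle.$$
For $\gamma<1$, the state at each phase therefore converges in $L^2$. For $c\le1$ it converges because the tree is almost surely finite, which makes $\xi$ eventually periodic. In both cases $G_{kl}\to q=\lim_l\langle\xi(lP)^2\rangle$, and Eq. (C2) gives $\mathcal N\to(1-\eta q)^L$. Iterating $\langle\xi(n+1)^2\rangle\le u_n^2/3+\gamma\langle\xi(n)^2\rangle$ over one period gives Eq. (10).

For monotonicity we use Birnbaum's comparison argument [20]. Symmetric unimodal laws are the mixtures of centered uniform laws, and they are closed under independent sums. Each term in the argument of Eq. (C1) is of this type.

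Let $Z$ be symmetric unimodal, and let $\psi$ be bounded, even and nondecreasing in the modulus. Then $\langle\psi(Z+t)\rangle$ is even and nondecreasing in $|t|$, and strictly increasing for $\psi=\tanh^2$. This is checked directly for uniform $Z$ and follows for mixtures.

Take $c<c'$, and suppose that $|\xi(n)|$ is stochastically at least as large at $c'$ as at $c$. Replace the children's states one at a time by those at $c'$, then add Poisson($c'-c$) further children. No step decreases the mean of $\psi$ of the field. The stochastic order thus holds at time $n+1$, hence at all times and in the periodic limit.

That limit also satisfies Eq. (C1). Its state is almost surely nonzero just after an impulse, and so is nonzero with positive probability at every later phase. Adding children therefore increases the mean of $\tanh^2$ strictly, and $0<q(c)<q(c')<1$. ∎

### 3. Proof of Theorem 3(b)

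Write $w_i=s\omega_i$. By induction on time, $\xi$ converges almost surely as $s\to\infty$ to the process
$$\zeta(n+1)=\begin{cases}{\rm sgn}\sum_i\omega_i\zeta_i(n),&\text{if some }\zeta_i(n)\ne0,\\ \tanh(au_n),&\text{otherwise.}\end{cases}$$
Indeed, the sum is almost surely nonzero in the first case, and the states that vanish do so for every $s$. Equation (C2) holds in the limit with $\zeta$ in place of $\xi$.

The number $h_j$ in Eq. (11) is the probability that the tree has height at least $j$. If $n\equiv j$ modulo $P$ with $1\le j<P$, then $\zeta(n+1)=\pm1$ on this event and $\zeta(n+1)=0$ otherwise. For $c\le1$ the tree is finite, so $G_{kl}\to h_{P-1}$ as $L_0\to\infty$. This proves Eq. (11).

Now let $c>1$. From $h_{j+1}\ge ch_j/(1+ch_j)$ we get $h_j\ge\epsilon$ for all $j$. Fix a positive multiple $d$ of $P$. For $n\ge1$, take $j\in\{1,\dots,P\}$ congruent to $n$ and define
$$\rho_n=\big\langle\zeta(n+1)\zeta(n+1+d)\ \big|\ \text{height}\ge j\big\rangle.$$
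Under this conditioning both states are unbiased signs.

*Decay within a period.* Let $j<P$. The number $k$ of children of height at least $j$ is Poisson($ch_j$), here conditioned on $k\ge1$. Their pairs of signs are independent, with correlation $\rho_n$.

Let $A_l$ be the Fourier weight at level $l$ of the odd Boolean function $g(y)={\rm sgn}\sum_{i\le k}\omega_iy_i$, so that $A_l\ge0$ and $\sum A_l=1$. The noise stability formula [21] gives
$$\rho_{n+1}=\sum_{l\ {\rm odd}}\langle A_l\rangle\,\rho_n^l. \tag{C3}$$
The Friedgut–Kalai–Naor theorem [21] states that $g$ differs from some function $\pm y_i$ with probability at most $C(1-A_1)$, with $C$ absolute.

For $k\ge3$, the largest $|\omega_i|$ is less than the sum of the next two with probability at least $1/2$. On this event any one term is outweighed by two others. With probability at least $1/8$ over $y$, these two oppose it and the remaining sum does not support it. So $g$ differs from ${\rm sgn}(\omega_i)y_i$ with probability at least $1/8$, and it differs from the opposite function with probability at least $1/2$. Hence $1-A_1$ is bounded below on this event.

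Since $ch_j\ge\epsilon$, we have $\mathbb P(k\ge3\mid k\ge1)\ge\epsilon^2/(6e)$. It follows that $\langle A_1\rangle\le1-\delta$, where $\delta=\epsilon^2/C$. Equation (C3) then gives $\rho_{n+1}^2\le\rho_n^2(1-\delta+\delta\rho_n^2)$, and therefore, for $|\rho_n|<1$,
$$\frac{\rho_{n+1}^2}{1-\rho_{n+1}^2}\le\frac{1-\delta+\delta\rho_n^2}{1+\delta\rho_n^2}\cdot\frac{\rho_n^2}{1-\rho_n^2}\le\frac1{1+\delta}\cdot\frac{\rho_n^2}{1-\rho_n^2}. \tag{C4}$$

*The effect of an impulse.* Let $n\equiv1$ modulo $P$. Consider the event that the root has at least one child and all its children have height at least $P$. Its probability is
$$e^{-c(1-h_P)}h_{P+1}\ge\epsilon/e,$$
because $c(1-h_P)\le1$.

On this event the two root states are uncorrelated if $n=1$, since reversing the children's input weights reverses only the earlier state. If $n>1$, their correlation has modulus at most $|\rho_{n-1}|$, by the expansion used in Eq. (C3). Consequently $|\rho_n|\le1-\epsilon/6$ whenever $n=1$ or $|\rho_{n-1}|\le1/2$.

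Applying Eq. (C4) $P-2$ times then yields
$$|\rho_{n+P-2}|\le b,\qquad b=(6/\epsilon)^{1/2}(1+\delta)^{-(P-2)/2}.$$
If $b\le1/2$, one more application gives $|\rho_{n+P-1}|\le1/2$, so the estimate repeats in every period. As $d$ was arbitrary, $|G_{kl}|\le b$ for all $k\ne l$. If $b>1/2$, then $|G_{kl}|\le1<2b$. In both cases $|G_{kl}|\le2b$.

Finally, if $2bL\le1/2$, Eq. (C2) gives $|E_l|\le2$ by induction, and hence $\mathcal N_\infty\ge1-4bL$. Otherwise this inequality is trivial. Substituting $b$ proves Eq. (12). ∎
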